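\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\eps{\varepsilon}
\def\V{{\mathcal V}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\E{{\mathcal E}}
\def\D{{\mathcal D}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\step}[1]{\par\medskip\noindent\underline{Step #1:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The Liouville theorem for continuous viscosity solutions of conformally invariant fully nonlinear equations in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every positive continuous viscosity solution of $f(\lambda(A^u))=1$ on $\RR^3$ is a standard bubble. The hypotheses on the equation are exactly those under which Li, Nguyen and Wang classified $C^{1,1}_{\rm loc}$ solutions. In particular, $f$ need not be concave or homogeneous, and its ellipticity may degenerate arbitrarily fast at infinity. We also show that continuous viscosity solutions in three dimensions are locally Lipschitz and twice differentiable almost everywhere.
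\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the classification of continuous viscosity solutions of
\begin{equation}\label{eq}
f(\lambda(A^u))=1,\qquad \lambda(A^u)\in\Gamma,\qquad u>0\ \text{ on }\RR^n .
\end{equation}
Here $n\ge3$, $\Gamma\subset\RR^n$ is open, $f\in C^0(\bar\Gamma)$, and $\lambda(A^u)$ is the vector of eigenvalues of the conformal Hessian
\[
A^u=-\frac{2}{n-2}u^{-\frac{n+2}{n-2}}\nabla^2u+\frac{2}{(n-2)^2}u^{-\frac{2n}{n-2}}\big(n\,\nabla u\otimes\nabla u-|\nabla u|^2I\big).
\]
Viscosity solutions are understood as in \cite{Li09,LNW}; the definition is recalled in Section~\ref{S:reg}. We work under the structural conditions of \cite{LNW}.
\begin{enumerate}[(i)]
\item $\Gamma$ and $f$ are invariant under permutations of the coordinates.
\item If $\lambda\in\Gamma$ and $\mu\in[0,\infty)^n$, then $\lambda+\mu\in\Gamma$ and $f(\lambda+\mu)\ge f(\lambda)$.
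\item Each compact $K\subset\Gamma$ admits $\delta(K)>0$ with $f(\lambda+\mu)\ge f(\lambda)+\delta(K)|\mu|$ for $\lambda\in K$ and $\mu\in[0,\infty)^n$.
\item $f$ is Lipschitz on compact subsets of $\Gamma$.
\item $\{f\ge1\}\subset\Gamma$.
\item $\lambda_1+\dots+\lambda_n>0$ on $\Gamma$.
\end{enumerate}
The model cases are $(\sigma_k^{1/k},\Gamma_k)$, but the class is much larger. For example, if $n=3$ and $\lambda_{\rm mid}$ is the middle coordinate of $\lambda$, it contains
\[
f=\min\{\lambda_{\rm mid},\sigma_1\}\sum_i(2+\tanh\lambda_i),\qquad \Gamma=\{\lambda_{\rm mid}>0,\ \sigma_1>0\}.
\]
This $f$ is neither concave nor homogeneous, and it degenerates exponentially.

For the semilinear equation, the classification is due to Gidas, Ni and Nirenberg \cite{GNN} under a decay condition, and to Caffarelli, Gidas and Spruck \cite{CGS} in general. Results on $\sigma_k$ by Viaclovsky \cite{Via} and by Chang, Gursky and Yang \cite{CGY} were followed by the theorem of Li and Li \cite{LL03,LL05} for $C^2$ solutions of general equations. Li and Nguyen \cite{LN} covered limits of $C^2$ solutions on expanding balls, and Li, Nguyen and Wang \cite{LNW} covered limits of $C^{1,1}$ solutions. Chu, Li and Li \cite{CLL} found the optimal replacement for (vi) when $\Gamma$ is a cone, again for $C^{1,1}_{\rm loc}$ solutions. For the degenerate equation $\lambda(A^u)\in\partial\Gamma$, with $\Gamma$ a cone, continuous solutions are treated in \cite{Li09,LNW18,CLL}.

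The question raised in \cite{LNW} is whether (i)--(vi) suffice for solutions of \eqref{eq} that are merely continuous. The obstacle is that the method of moving spheres uses a strong comparison principle and a Hopf Lemma, and those of \cite{CLN,LNW} require one competitor to be at least $C^{1,1}$. We answer the question affirmatively for $n=3$. Two results take the place of these tools.

\begin{theorem}[Interior regularity]\label{T:reg}
Let $n=3$ and let $(f,\Gamma)$ satisfy (i)--(vi). Every positive continuous viscosity solution of $f(\lambda(A^u))=1$ in an open subset of $\RR^3$ is locally Lipschitz and has a second order Taylor expansion at almost every point.
\end{theorem}

\begin{theorem}[Moving spheres stop only at infinity]\label{T:ms}
Let $n=3$, let $(f,\Gamma)$ satisfy (i)--(vi), and let $u$ be a continuous viscosity solution of \eqref{eq}. If $a\in\RR^3$ and $0<\lambda u(a)\le\liminf_{|x|\to\infty}|x|u(x)$, then
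\[
\frac{\lambda}{|x-a|}\,u\Big(a+\frac{\lambda^2(x-a)}{|x-a|^2}\Big)\le u(x)\qquad\text{for }|x-a|\ge\lambda .
\]
\end{theorem}

They lead to our main result.

\begin{theorem}[Liouville theorem]\label{T:main}
Let $n=3$ and let $(f,\Gamma)$ satisfy (i)--(vi). Every continuous viscosity solution of \eqref{eq} has the form
\begin{equation}\label{bubble}
u(x)=\Big(\frac{a}{1+b^2|x-x_0|^2}\Big)^{1/2},
\end{equation}
where $x_0\in\RR^3$, $a,b>0$ and $f(2b^2a^{-2},2b^2a^{-2},2b^2a^{-2})=1$.
\end{theorem}

Viscosity solutions are stable under locally uniform convergence. Hence for $n=3$ the regularity hypothesis in \cite[Theorem 1.3]{LNW} can be dropped.

\begin{corollary}
Let $n=3$ and let $(f,\Gamma)$ satisfy (i)--(vi). If continuous viscosity solutions on balls $B_{R_k}(0)$, $R_k\to\infty$, converge locally uniformly to a positive function, then the limit has the form \eqref{bubble}.
\end{corollary}

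We do not prove a Hopf Lemma for a single sphere. Instead we vary the sphere together with the two reflected points. If Theorem~\ref{T:ms} fails, there is a three-parameter family of critical spheres, described by a convex function. On each of them the Hopf Lemma fails along a continuum, and all these continua lie in one compact null set. A packing argument shows that they cannot fit there. Dimension three is used in an essential way, first in Lemma~\ref{L:alg}, and we make no claim for $n\ge4$.

Section~\ref{S:reg} proves Theorem~\ref{T:reg}. Sections~\ref{S:crit} and~\ref{S:chords} study the critical spheres and the pairs of points at which the moving sphere inequality is almost an equality. Section~\ref{S:pack} contains the packing argument and the proof of Theorem~\ref{T:ms}. Theorem~\ref{T:main} is proved in Section~\ref{S:liou}.

\section{Interior regularity}\label{S:reg}

From now on $n=3$. With $w=u^{-2}$ and $U=w^2/2$ we have
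\begin{gather*}
A^u=A[w]:=w\nabla^2w-\tfrac12|\nabla w|^2I=\nabla^2U-H(U,\nabla U),\\
H(U,p):=\frac{p\otimes p+\frac12|p|^2I}{2U}.
\end{gather*}
Eigenvalues are ordered so that $\lambda_1\le\lambda_2\le\lambda_3$. We write $A(v,v')$ and $A(v)=A(v,v)$ for the forms of a symmetric matrix $A$. Indices of sequences are usually suppressed, and we pass to subsequences freely.

Let $\V^+$ be the set of symmetric matrices with eigenvalues in $\{f\ge1\}$, and $\V^-$ the set of those with eigenvalues outside $\{f>1\}$. Both sets are closed. A positive continuous $u$ is a \emph{viscosity solution} if $A[\varphi]\in\V^+$ wherever a $C^2$ function $\varphi$ touches $w$ from above, and $A[\varphi]\in\V^-$ wherever it touches $w$ from below. By (v) and (vi), $\tr A>0$ on $\V^+$. Hence $u$ is superharmonic and $U$ is subharmonic. For $A\in\V^+$ and $B\in\V^-$ we have the following.
\begin{enumerate}[(P1)]
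\item If $\lambda_i(B)\ge\lambda_i(A)$ for all $i$, then $\lambda(B)=\lambda(A)$.
\item Suppose that along a sequence $0<m=O(1)$, $\lambda_i(B)\ge\lambda_i(A)-o(m)$ for all $i$, and $\lambda_k(B)\ge\lambda_k(A)+m$ for some $k$. Then $\lambda_3(A)\to\infty$. The same conclusion holds if $B\ge A+m\,e\otimes e-o(m)I$ with $|e|=1$.
\end{enumerate}
(P1) follows from (iii). In (P2), a bound on $\lambda_3(A)$ would keep $\lambda(A)$ in a compact subset of $\Gamma$, and (ii)--(iv) would give $f(\lambda(B))\ge1-o(m)+\delta m>1$. The last assertion of (P2) follows by taking traces.

We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following form. Let $v_1,v_2$ be continuous, let $F$ be smooth, and let $v_1(x)-v_2(y)-F(x,y)$ have a local maximum. Then for each $\eps>0$ there are a limit $(F_x,M_1)$ of upper jets of $v_1$ and a limit $(-F_y,M_2)$ of lower jets of $v_2$ with
\[
M_1(v)-M_2(v')\le F''[v,v']+\eps(|v|^2+|v'|^2).
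\]
Here $F''[v,v']$ is the second derivative of $F$ in the direction $(v,v')$. If $F=C|x-y|^2$, one may take $M_1\le M_2$ and $M_1\le6CI$.

\begin{lemma}\label{L:alg}
There is no sequence of matrices $A\in\V^+$, $B\in\V^-$, bounded numbers $r,r'$, numbers $m>0$, $\eta\in(0,\frac12]$, $\vartheta\in[\frac12,2]$, unit vectors $e$ and orthogonal matrices $O$ with $Oe=\pm e$, such that $\hat A=A-rI$ and $\hat B=B-r'I$ satisfy
\begin{gather}
|r-r'|=o(\eta m),\qquad \hat A\le(1\pm\eta)\hat B+o(\eta m)I\quad\text{for both signs},\label{H1}\\
\hat A(v)-\vartheta\hat B(Ov+te)\le-mt^2+o(m)|v|^2\quad\text{for all }v\in\RR^3,\ t\in\RR.\label{H2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\alpha_i,\beta_i$ be the eigenvalues of $\hat A,\hat B$. By \eqref{H1}, $\alpha_i\le\beta_i-\eta|\beta_i|+o(\eta m)$ for all $i$. By (P1), some $i$ has $\beta_i\le\alpha_i+o(\eta m)$. For this $i$, both $\alpha_i$ and $\beta_i$ are $o(m)$.

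Taking $Ov=-te$ and then $v=0$ in \eqref{H2} gives $\alpha_1\le\hat A(e)\le-m/2$ and $\beta_3\ge m/2$. Thus $i=2$. Suppose that $\alpha_3\ge cm$ for a fixed $c>0$. The corresponding eigenvector $\xi$ is not parallel to $e$, and \eqref{H2} gives $\hat B\ge c'm$ on the plane spanned by $O\xi$ and $e$. This contradicts $\beta_2=o(m)$. Hence $\alpha_3=o(m)$.

Now $0<\tr A\le3r-m/2+o(m)$, so $m$ and $\lambda_3(A)$ are bounded. Since $\lambda_3(B)\ge\lambda_3(A)+m/3$, this contradicts (P2).
\end{proof}

The next estimate is proved by the method of Ishii and Lions \cite{IL}, with Lemma~\ref{L:alg} in place of uniform ellipticity.

\begin{proposition}\label{P:lip}
Let $l$ be affine and $v=U-l$. For small $R$ and concentric balls,
\begin{align}
\Lip(v;B_R)&\le C\big(R^{-1}\osc_{B_{2R}}v+R\big),\label{lip}\\
\sup_{B_R}|v|&\le C\Big(R^{-3}\int_{B_{2R}}|v|+R^2\Big).\label{L1}
\end{align}
These estimates are uniform for bounded $|\nabla l|$ and centers in a compact set.
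\end{proposition}

\begin{proof}
Let $\mu=\osc_{B_{2R}}v+R^2$, $\psi(t)=3t-2t^{3/2}$ and $x_0\in B_R$. For \eqref{lip} it suffices to show that, for some large $K$ and all small $R$,
\[
v(x)-v(y)\le\mu\,\psi\Big(\frac{K|x-y|}{R}\Big)+\frac{\mu}{R^2}\big(|x-x_0|^2+|y-x_0|^2\big)
\]
whenever $x,y\in\bar B_R(x_0)$ and $|x-y|\le R/K$. Suppose this fails along a sequence with $K\to\infty$ and $R\to0$, so that $\mu\to0$. The difference of the two sides has a positive maximum. It is interior, and $\tau:=K|x-y|/R\in(0,1)$ there.

Put $\Theta=\mu K^2/R^2\ge K^2$. The gradients in the resulting jets of $U$ satisfy $|p|^2\le C(1+\mu\Theta)=o(\Theta)$. So $H$ and the Hessian of the last term above are $o(\Theta)$. With $e=(x-y)/|x-y|$, we obtain $A\in\V^+$, $B\in\V^-$ and $0<D=o(\Theta)$ such that
\[
A(\xi)-B(\xi')\le\frac{3\Theta}{\tau}|(\xi-\xi')^{\perp}|^2-\frac{3\Theta}{2\sqrt\tau}\big((\xi-\xi')\cdot e\big)^2+D(|\xi|^2+|\xi'|^2),
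\]
where $\perp$ denotes the part orthogonal to $e$. Take $r=r'=0$, $m=\Theta/\sqrt\tau$ and $\eta=\sqrt{D\tau/\Theta}$, so that $D=o(\eta m)$. The choice $\xi'=\sqrt{1\pm\eta}\,\xi$ gives \eqref{H1}, and $\xi'=\xi+te$ gives \eqref{H2}. This contradicts Lemma~\ref{L:alg}.

For \eqref{L1}, let $x$ maximize $d^3|v|$ on $B_{2R}$, where $d$ is the distance to $\partial B_{2R}$. Then $|v|\le8|v(x)|$ on $B_{d(x)/2}(x)$. By \eqref{lip}, either $|v(x)|\le d(x)^2$, or $|v|\ge|v(x)|/2$ on $B_{cd(x)}(x)$. In both cases $d(x)^3|v(x)|\le C(\int_{B_{2R}}|v|+R^5)$.
\end{proof}

Since $v$ is subharmonic, \eqref{L1} gives
\begin{equation}\label{harnack}
\sup_{B_R}|v|\le C\big(\sup_{B_{2R}}v+R^2\big)\qquad\text{if $v$ vanishes at the center.}
\end{equation}
In particular, $U$ is differentiable wherever a $C^2$ function touches it from above.

\begin{proof}[Proof of Theorem \ref{T:reg}]
Local Lipschitz continuity is \eqref{lip}. A function whose Laplacian is a Radon measure has a second order expansion in the $L^1$ sense almost everywhere; see \cite{CZ} and \cite[Section 4]{ABC}. Thus for almost every $x_0$ there is a quadratic polynomial $Q$ with $\int_{B_R(x_0)}|U-Q|=o(R^5)$. Let $l$ be its affine part at $x_0$. By \eqref{L1} and \eqref{lip},
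\begin{equation}\label{strict}
\Lip(U-l;B_R(x_0))=O(R).
\end{equation}
So the functions $R^{-2}(U-Q)(x_0+R\,\cdot)$ are equi-Lipschitz on $B_1$. They tend to $0$ in $L^1$, and therefore uniformly.
\end{proof}

\section{The critical spheres}\label{S:crit}

In the rest of the paper $u$ is an entire solution. By superharmonicity,
\[
w_\infty:=\limsup_{|x|\to\infty}|x|^{-2}w(x)\in[0,\infty).
\]

\subsection{The light cone}

We use the classical light cone model of M\"obius geometry. Give $\RR^5=\RR\times\RR^3\times\RR$ the form $\langle q,q\rangle=|\vec q\,|^2-2q_0q_4$, where $q=(q_0,\vec q,q_4)$, and put
\[
\iota(x)=(1,x,\tfrac12|x|^2),\quad X=\iota/w,\quad P_q=-\langle q,\iota\rangle,\quad e_4=(0,0,1),\quad [a,b]=-(1,a,b).
\]
Then $P_{e_4}=1$ and $A[P_q]=-\frac12\langle q,q\rangle I$.

Suppose that $\lambda^2:=|a|^2-2b>0$. The zero set of $P_{[a,b]}$ is the sphere $S(a,b)=\partial B_\lambda(a)$. The Lorentz reflection along $[a,b]$ sends $\iota(x)$ to $\lambda^{-2}|x-a|^2\iota(x^*)$, where $x^*$ is the inverse of $x$ in this sphere. The Kelvin transform
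\[
w^{a,b}(x)=\lambda^{-2}|x-a|^2w(x^*)
\]
is again a viscosity solution. Two null vectors with spacelike difference are exchanged by the reflection along that difference. Hence, for $x\ne y$ and $t>0$,
\begin{equation}\label{refl}
\iota(x)/t-X(y)\in\RR_+[a,b]\iff |x-a|>\lambda>0,\quad y=x^*,\quad t=w^{a,b}(x).
\end{equation}

Call $(a,b)$ the \emph{secant} of $(x,y)$ if $X(x)-X(y)\in\RR_+[a,b]$. Put
\[
G_\infty(a)=\tfrac12\big(|a|^2-w(a)/w_\infty\big)\in[-\infty,\infty).
\]
Let $G$ be the least upper semicontinuous function such that $G\ge G_\infty$ and $G(a)\ge b$ for every secant $(a,b)$. We record four facts.
\begin{enumerate}[(G1)]
\item If $G_\infty(a)<b<|a|^2/2$, then $w^{a,b}-w\ge c|x|^2$ near infinity, locally uniformly in $(a,b)$. Indeed $|x|^{-2}w^{a,b}\to w(a)/\lambda^2>w_\infty$.
\item $G(a)<|a|^2/2$. Otherwise there are secants with bounded centers and $\lambda\to0$. The corresponding $x$ are bounded, since $w^{a,b}(x)=w(x)\le C(1+|x|^2)$. But $\lambda=|x-y|\sqrt{w(x)w(y)}/(w(x)-w(y))$, and $w$ is locally Lipschitz.
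\item If $G(a)<b<|a|^2/2$, then $w<w^{a,b}$ outside $S(a,b)$. Indeed $w^{a,b}(x)\to\infty$ as $\lambda\to0$, and equality would produce a secant. Consequently, if the left side of \eqref{refl} holds with $t\le w(x)$, then $b\le G(a)$.
\item If $w$ is differentiable at $x$ and $[a,b]$ lies in the image of $dX(x)$, then $b\le G(a)$, because $(a,b)$ is a limit of secants.
\end{enumerate}
By (G3), Theorem~\ref{T:ms} will follow once we show that $G\equiv G_\infty$.

\subsection{Convexity}

\begin{proposition}\label{P:touch}
Suppose that $b_0:=G(a_0)>G_\infty(a_0)$, and that $G\le g$ near $a_0$, where $g$ is smooth and equality holds only at $a_0$. Let $l$ be the affine function tangent to $g$ at $a_0$, and let $q=(1,\nabla l,-l(0))$. Then
\[
w<w^{a_0,b_0}\text{ outside }S(a_0,b_0),\qquad\langle q,q\rangle<0,\qquad G\ge l\text{ on }\RR^3.
\]
\end{proposition}

Note that $P_q=\frac12|x|^2-l$ and $\langle q,[a,b]\rangle=b-l(a)$.

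\begin{proof}
\step{1} We set up a sliding argument.

Let $(a,b)$ range over a small closed ball around $(a_0,b_0)$. Given $\eps'\ge0$, define a homogeneous function by $\Psi(\rho[a,b])=\rho(b-g(a)+\eps')$. Given smooth functions $\phi$ and $\chi>0$, put $U_\kappa=U+\phi-\kappa\chi$, $w_\kappa=\sqrt{2U_\kappa}$ and $X_\kappa=\iota/w_\kappa$. With $x$ in a given closed ball, we maximize $\kappa\ge0$ subject to
\begin{equation}\label{slide}
|x-a|\ge\lambda,\qquad w_\kappa(x)=w^{a,b}(x),\qquad b\ge g(a)-\eps'.
\end{equation}
Suppose that at a maximizer $|x-a|>\lambda$, and that $x$ and $(a,b)$ are interior to their balls. Then $\Psi(X_\kappa(\cdot)-X(\cdot))$ has the local maximum $0$ at $(x,x^*)$.

Let $\tilde q$ be the Lorentz gradient of $\Psi$ at $[a,b]$, and let $\tilde P=P_{\tilde q}$. Since $\langle\tilde q,[a,b]\rangle=0$, we have $\tilde P(x)/w_\kappa(x)=\tilde P(x^*)/w(x^*)$. Maximality of $\kappa$ gives $\tilde P(x)\ge0$. Maximality in the first variable gives
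\[
(\tilde P/w_\kappa)(x')\ge(\tilde P/w_\kappa)(x)-O(|x'-x|^2).
\]
If $\tilde P(x)=0$, this forces $\tilde P=\frac12|\cdot-x|^2$, which does not vanish at $x^*$. So $\tilde P(x)>0$, and $w_\kappa$ is touched from above at $x$. By \eqref{harnack},
\begin{equation}\label{grad}
\nabla\log w_\kappa(x)=\nabla\log\tilde P(x).
\end{equation}

Let $\hat X=\iota/w^{a,b}$. For $x',x''$ near $x$, the vector $X_\kappa(x')-X(x''^*)$ is the sum of $X_\kappa(x')-\hat X(x'')$ and a positive multiple of $[a,b]$. Expanding $\Psi$ about this multiple, we get
\[
\langle\tilde q,X_\kappa(x')-\hat X(x'')\rangle\le C|X_\kappa(x')-\hat X(x'')|^2 .
\]
Thus $V_1=-\tilde P/w_\kappa$ and $V_2=-\tilde P/w^{a,b}$ satisfy $V_1(x')-V_2(x'')\le C|x'-x''|^2$ near $(x,x)$, with equality at $(x,x)$. The theorem on sums yields $A\in\V^+$ and $B\in\V^-$ with
\begin{equation}\label{comp}
A_\kappa:=A+\nabla^2(U_\kappa-U)-H(U_\kappa,\nabla U_\kappa)+H(U,\nabla U)\le B\quad\text{at }x.
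\end{equation}
Moreover $A_\kappa\le CI$ as long as $|x-x^*|$ and $\tilde P(x)$ stay away from $0$.

\step{2} We prove the first assertion.

By (G3), $w\le w^{a_0,b_0}$ outside the sphere. Suppose that equality occurs there. By (G1) there is a point $x_1$ of equality farthest from $a_0$. Let $e=(x_1-a_0)/|x_1-a_0|$. Use Step 1 on a small ball around $x_1$, with $\eps'=0$, $\chi=1$ and
\[
\phi=\eps\big(\exp(K(x-x_1)\cdot e)-1\big).
\]
In \eqref{slide} we now have $b\ge G(a)$, so $w(x)\le w_\kappa(x)$ and $0\le\kappa\le\phi(x)$. As $\eps\to0$, any limit of maximizers has $w(x)=w^{a,b}(x)$ and $(x-x_1)\cdot e\ge0$. This forces $(a,b)=(a_0,b_0)$ and $x=x_1$.

Also $P_q(x_1)>0$. Otherwise \eqref{grad} would give $P_q=\frac12|\cdot-x_1|^2$, while $P_q(x_1^*)=0$. Therefore $A$ is bounded independently of $K$, and
\[
B\ge A+\eps\big(K^2e\otimes e-O(K)I\big)
\]
for small $\eps$. For large $K$ this contradicts (P2).

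\step{3} We prove the other two assertions.

Let $\mathcal Z$ be the set of $x\in S(a_0,b_0)$ with $P_q(x)>0$ for which there are points of differentiability $x_j\to x$ with $\nabla\log w(x_j)\to\nabla\log P_q(x)$. On $\mathcal Z$ we have $|\nabla P_q|\le CP_q$. Hence $\mathcal Z$ stays away from $\{P_q=0\}$ and is compact.

We claim that $\mathcal Z$ is not a disjoint union of two compact sets, possibly empty, for each of which there is a vector $p$ with $\langle q,p\rangle>0$ and $P_p>0$ on that set. Suppose it is. Choose $\chi>0$ equal to $P_qP_p$ near each of the two sets. If $P_q=\frac12|\cdot-x_0|^2$ for some $x_0$, require also that $\chi=1-K|\cdot-x_0|^2$ near $x_0$, with $K$ large. Use Step 1 on a large ball, with $\phi=0$ and $\eps'\to0^+$.

Since $(a_0,b_0)$ is a limit of secants, the maximal $\kappa$ is positive, and so $|x-a|>\lambda$. By (G3), $b\le G(a)$. Thus $(a,b)\to(a_0,b_0)$ and $\tilde q\to q$. By (G1) and Step 2, $x$ approaches the sphere and $\kappa\to0$. By \eqref{grad}, the limit of $x$ lies in $\mathcal Z$ or is $x_0$. Now
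\[
A_\kappa=A-\kappa\big(\mathcal L\chi+o(1)\big),\qquad \mathcal L\chi=\nabla^2\chi-H_U\chi-H_p\cdot\nabla\chi ,
\]
and the coefficients of $\mathcal L$ depend only on $\nabla\log w$. Near $x_0$ we have $\mathcal L\chi\le-I$. At a point of $\mathcal Z$, the limit of $\mathcal L\chi$ is $\frac{d}{dt}A[P_q+tP_p]|_{t=0}=-\langle q,p\rangle I$. In either case \eqref{comp} gives $A<B$, contradicting (P1). This proves the claim.

If $\langle q,q\rangle\ge0$, then $p=q-\eps e_4$ contradicts the claim. So $\langle q,q\rangle<0$. Next let $a\in\RR^3$ and $\nu=[a,l(a)]\in q^\perp$. If $P_\nu$ had no zero on $\mathcal Z$, the vectors $\pm\nu-\eps e_4$ would contradict the claim. So $\nu\in\{\iota(x),q\}^\perp$ for some $x\in\mathcal Z$. This space is the limit of the images of $dX(x_j)$, and (G4) gives $l(a)\le G(a)$.
\end{proof}

\begin{corollary}\label{C:E}
Suppose that $G\not\equiv G_\infty$. Then there is a closed ball $\Omega$ on which $G$ is convex, continuous and larger than $G_\infty$. Moreover, there are a number $L$ and a compact set $E$ of positive measure in the interior of $\Omega$ such that each $a\in E$ has an affine function $l_a$ with $0\le G-l_a\le L|\cdot-a|^2$ on $\Omega$.
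\end{corollary}

\begin{proof}
Let $G(a)>G_\infty(a)$. Local maximizers $a_k$ of $G-k|\cdot-a|^2$ can be chosen with $a_k\to a$ and $G(a_k)\to G(a)$. Proposition~\ref{P:touch} gives supporting affine functions at $a_k$, whose slopes are bounded by (G2). Hence $G$ has a supporting affine function at $a$. It follows that $\{G>G_\infty\}$ is open and that $G$ is convex on balls contained in it. The last assertion follows from Alexandrov's theorem that convex functions are twice differentiable almost everywhere.
\end{proof}

\section{Almost extremal chords}\label{S:chords}

In this section and the next we assume that $G\not\equiv G_\infty$, and we fix $\Omega,E,L$ as in Corollary~\ref{C:E}. Constants may depend on these data and on $f$ and $w$. All estimates are uniform in $a\in E$. We write $s\asymp t$ if $ct\le s\le Ct$, with the inequalities reversed for negative $t$.

\subsection{The round metric of a critical sphere}

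Let $a\in E$ and $S_a=S(a,G(a))$. Let $q=q_a$ be the vector of Proposition~\ref{P:touch}, rescaled so that $\langle q,q\rangle=-1$. It depends continuously on $a$. The space $q^\perp$ is Euclidean; we denote its inner product by a dot and its unit sphere by $\SS^3$. We identify a point of $\RR^3$ with the point $x\in\SS^3$ given by $\iota/P_q=q+x$. With $W=w/P_q$, we have $X=(q+x)/W$. The matrix $A[w]$ has the same eigenvalues as $W\nabla^2W+\frac12(W^2-|\nabla W|^2)I$, computed on $\SS^3$.

Put $\nu=[a,l_a(a)]$, and regard $\delta\in\RR^3$ as a vector of $q^\perp$ by setting
\[
\nu+\delta=[a+\delta,l_a(a+\delta)].
\]
Then $q^\perp=\RR\nu\oplus\RR^3$ and $S_a=\SS^3\cap\nu^\perp$. The norm $|\delta|$ is that of $\RR^3$; it is equivalent to that of $q^\perp$. Put $\gamma_a(\delta)=(G-l_a)(a+\delta)$, with $\gamma_a(\delta)=\infty$ if $a+\delta\notin\Omega$.

A \emph{chord} is a pair $(x,y)$ with $z:=x-y=\rho(\nu+\delta)$ and $\rho>0$. We call $x$ its \emph{upper end}, $\rho$ its \emph{length}, $\delta$ its \emph{direction} and $s=(W(x)-W(y))/\rho$ its \emph{slope}. Then
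\begin{equation}\label{ident}
W(y)\big(X(x)-X(y)\big)=\rho\big(\nu+\delta-sX(x)\big).
\end{equation}
Suppose the ends stay in a bounded subset of $\RR^3$, $\delta$ is bounded and $s$ is small. Then \eqref{ident} gives $X(x)-X(y)=\rho_1[a_1,b_1]$ with
\begin{equation}\label{conv}
\rho_1\asymp\rho,\qquad a_1=a+\delta+O(s),\qquad b_1-l_a(a_1)\asymp s .
\end{equation}
Conversely, a pair whose secant has $a_1$ bounded and $b_1-l_a(a_1)$ small is such a chord. The same relations hold for tangent vectors: along a curve with velocity $\nu+\delta$ and $\dot W=s$, we have $W\dot X=\nu+\delta-sX$. Note also that $|x\cdot\nu|\le C(\rho+|\delta|)$.

\begin{lemma}\label{L:slope}
(a) If $\delta\to0$ and $\liminf s\ge0$ along a sequence of chords, with $a\in E$ allowed to vary, then $\rho\to0$ and both ends approach $S_a$.

(b) Fix a closed ball of $\RR^3$ whose interior contains all the $S_a$. There is $C_0\ge1$ such that chords with ends in this ball satisfy $s\le C_0\gamma_a(2\delta)$ whenever $\gamma_a(2\delta)\le C_0^{-2}$.
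\end{lemma}

\begin{proof}
We have $W(x)-W(y)=(w-w^{a+\delta,l_a(a+\delta)})(x)/P_q(x)$. So (a) follows from (G1) and Proposition~\ref{P:touch}. For (b), let $0<t\le s$ be small, and use \eqref{ident} with $W(x)$ lowered to $W(y)+\rho t$. By (G3) and convexity,
\[
ct\le\gamma_a(\delta+O(t))\le\tfrac12\gamma_a(2\delta)+Ct^2 .
\]
The assertion follows.
\end{proof}

From now on chords have their ends in this ball. By (a), the maxima considered below are never attained on its boundary.

Let $Z(a)\subset S_a$ be the set of limits of upper ends of chords with $\delta\to0$ and $s\to0$. By \eqref{conv}, these are the pairs whose secants tend to $(a,G(a))$. Hence $Z(a)\neq\emptyset$, and $\{(a,x):a\in E,\ x\in Z(a)\}$ is compact.

Given a chord, let $\sigma$ be the reflection of $q^\perp$ exchanging $x$ and $y$. Let $e$ be the unit vector along the projection of $z$ to $T_x\SS^3$, and let $\Pi:q^\perp\to\RR^3$ be the projection along $z$. For short chords and $v,v'\in T_x\SS^3$,
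\begin{equation}\label{elem}
\Pi(v-\sigma v')=\Pi(v-v'),\quad |v-\sigma v'|\ge\tfrac12|(v+v')\cdot e|,\quad \Pi e=O(\rho)\,\Pi x .
\end{equation}
For a Euclidean norm $\|\cdot\|$ on $\RR^3$, the function $z\mapsto\rho\|\delta-\delta_0\|^2$ is homogeneous of degree one, and its Hessian is $2\|\Pi\,\cdot\|^2/\rho$.

\begin{lemma}\label{L:two}
Let $W(x)-W(y)-F(x,y)$ have a local maximum at a chord, where $F$ is smooth near it in $q^\perp\times q^\perp$. Put
\[
r=\tfrac12\big((W(x)-x\cdot F_x)^2-|F_x|^2\big),\qquad r'=\tfrac12\big((W(y)+y\cdot F_y)^2-|F_y|^2\big).
\]
For every $\eps>0$ there are forms $A\in\V^+$ and $B\in\V^-$ on $T_x\SS^3$ such that $\hat A=A-rI$ and $\hat B=B-r'I$ satisfy
\[
\frac{\hat A(v)}{W(x)}-\frac{\hat B(v')}{W(y)}\le F''[v,\sigma v']+\eps(|v|^2+|v'|^2).
\]
\end{lemma}

\begin{proof}
Apply the theorem on sums in normal coordinates. The Hessian of $F$ on $\SS^3\times\SS^3$ is $F''[v,v']-(x\cdot F_x)|v|^2-(y\cdot F_y)|v'|^2$. Insert the two jets in the formula for $A$ on $\SS^3$, and pull the form at $y$ back by $\sigma$.
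\end{proof}

Since $\eps$ is arbitrary, we shall absorb it in the other error terms.

\subsection{The contact set}

Let $r_*=\inf\{\lambda_2(A):A\in\V^+\}$. This infimum is not attained, because increasing $\lambda_3(A)$ moves $A$ into the interior of $\V^+$. Hence, if $r_*$ is finite, for each $K$ there is $\eps>0$ such that
\begin{equation}\label{gap}
\text{no $A\in\V^+$ has $\lambda_2(A)\le r_*+\eps$ and $\lambda_3(A)\le K$.}
\end{equation}

\begin{proposition}\label{P:level}
For every $a\in E$ we have $W^2/2=r_*$ on $Z(a)$.
\end{proposition}

When $r_*\le0$, this is already the desired contradiction.

\begin{proof}
Let $x_0\in Z(a)$, fix $K$, and let $\eps\to0^+$. On chords with $\delta$ in a small fixed ball, take
\[
F=8C_0L\rho|\delta|^2-\eps|z|\big(1+|z|^{1/3}-K|x-x_0|^2\big).
\]
The function $W(x)-W(y)-F$ is positive somewhere. By Lemma~\ref{L:slope}, where it is positive we have $|\delta|^2+|s|=O(\eps)$, $K|x-x_0|^2\le3$ and $\rho=o(1)$, and its value is $O(\eps\rho)$. So it has an interior maximum. There $r-r'=O(\eps\rho)$ and $r=W(x)^2/2+o(1)$. With $\xi=v-\sigma v'$,
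\[
F''[v,\sigma v']\le C|\Pi\xi|^2/\rho-c\eps\rho^{-2/3}|\xi|^2+C\eps|\xi||v|+C\eps\rho|v|^2.
\]
Apply Lemma~\ref{L:two} to $\sqrt{W(x)}\,v$ and $\sqrt{W(y)}\,v'$, and use \eqref{elem} and $W(x)-W(y)=O(\eps\rho)$. For suitable $m\asymp\eps\rho^{-2/3}$ and $D\asymp\eps\rho^{2/3}$, we find that the quadratic form
\[
Q[v,v']=\frac C\rho|\Pi(v-v')|^2-m\big((v+v')\cdot e\big)^2+D(|v|^2+|v'|^2)-\hat A(v)+\hat B(v')
\]
is nonnegative.

Suppose that $m\ge c>0$. Put $\eta=\sqrt{D\rho}$, so that $D=o(\eta m)$, and let $O$ be the reflection along $e$. The choices $v'=\sqrt{1\pm\eta}\,v$ and $v'=Ov+te$ give \eqref{H1} and \eqref{H2}, with $m/2$ in place of $m$. This is impossible. Hence $m\to0$, and so $D/\rho\asymp\rho^{1/3}m\to0$.

Taking $v=v'$ gives $B\ge A+4m\,e\otimes e-CDI$. By (P2), $\lambda_3(A)$ and $\lambda_3(B)$ tend to infinity. By (P1), there is a unit vector $\tau$ with $B(\tau)\le A(\tau)$. Then $0\le Q[\tau,\tau]\le CD-4m(\tau\cdot e)^2$, so $\tau\cdot e\to0$. Apply the Cauchy--Schwarz inequality for $Q$ to $(\tau,\tau)$ paired with $(v,0)$ and with $(0,v)$. This gives
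\begin{equation}\label{CS}
|\hat A(\tau,v)|\le o(1)\big(|v|+|\hat A(v)|^{1/2}\big),\qquad|\hat B(\tau,v)|\le o(1)\big(|v|+|\hat B(v)|^{1/2}\big).
\end{equation}
In particular $\hat A(\tau),\hat B(\tau)\to0$. From $Q[v,v+te]\ge0$ we also get
\begin{equation}\label{shift}
\hat A(v)-\hat B(v+te)\le o(1)(|v|^2+t^2).
\end{equation}
Thus $\hat A(e)\le o(1)$. By \eqref{CS}, $\hat A\le o(1)$ on the span of $\tau$ and $e$. So $\lambda_2(A)\le r+o(1)$, and $\lim r\ge r_*$.

Let $v_3$ be a unit eigenvector for $\lambda_3(A)$. By \eqref{CS}, $v_3\cdot\tau\to0$. Since $\tr A>0$ and $A(e)\le C$, the angle between $v_3$ and $\pm e$ stays away from $0$. By \eqref{shift}, $\hat B\ge-o(1)$ on the span of $v_3$ and $e$, and by \eqref{CS} on the whole space. Thus $\lambda_1(B)\ge r-o(1)$ and $\lambda_3(B)\to\infty$. If $\lim r>r_*$, the eigenvalues of $B$ would eventually exceed those of a fixed element of $\V^+$, contradicting (P1). So $\lim r=r_*$. Finally let $K\to\infty$.
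\end{proof}

Let $\D\subset\RR^3$ be the union, over $a\in E$, of the compact connected subsets of $Z(a)$ whose diameter in $q_a^\perp$ is at least $1/2$. Taking Hausdorff limits shows that $\D$ is compact.

\begin{lemma}\label{L:null}
The set $\D$ has measure zero.
\end{lemma}

\begin{proof}
Otherwise some non-isolated point $x_0$ of some $Z(a)$ is a point where $W$ has a second order expansion and \eqref{strict} holds. By \eqref{strict} and the definition of $Z(a)$, $\partial_\nu W(x_0)=0$. By Lemma~\ref{L:slope}(b), $\partial_{\nu+\delta}W(x_0)\le C|\delta|^2$ for small $\delta\perp x_0$. Hence $\nabla W(x_0)=0$.

Let $M=\nabla^2W(x_0)$. For a tangent vector $v$, the chord with ends $\exp_{x_0}(t(v+\nu))$ and $\exp_{x_0}(tv)$ has direction $O(t)$, so its slope is at most $O(t^2)$. Thus $M(v+\nu)\le M(v)$ for all $v$, which means that $\nu\in\ker M$. Since $W$ is constant on $Z(a)\subset\nu^\perp$, there is also a unit vector $\tau\perp\nu$ with $M(\tau)=0$. Then $r_*I+W(x_0)M$ belongs to $\V^+$ and has $\lambda_2\le r_*$. This contradicts \eqref{gap}.
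\end{proof}

\subsection{Lengths and chains}

For a small \emph{height} $\zeta>0$, define the symmetric convex body
\[
\M=\M(a,\zeta)=\{\delta:\gamma_a(\pm100\delta)\le\zeta/C_0\}.
\]
By convexity, $\M(a,\zeta)\subset\M(a,t\zeta)\subset t\M(a,\zeta)$ for $t\ge1$. By Lemma~\ref{L:slope}(b), for small $\xi\in\RR^3$,
\begin{equation}\label{up}
s\le\zeta+C|\xi|^2\quad\text{for chords with direction in }25\M+\xi.
\end{equation}
Let $\ell_3$ be the radius of the largest centered ball in $\M$, and $\ell_2$ that of the largest centered two-dimensional disc. Then $\ell_2\ge\ell_3\ge c\sqrt\zeta$. Put
\[
\alpha=10^{-4},\qquad \ell=\tfrac12\min\{\ell_2,\zeta^\alpha\},\qquad h=\tfrac12\min\{\ell_3,\zeta^{1/4}\}.
\]
By John's theorem there is an ellipsoid $\mathcal J$ with $\mathcal J\subset\M\subset\sqrt3\,\mathcal J$. For $h\le R\le\ell$, let $\E_R\subset\mathcal J$ be the ellipsoid with the same axes and with semi-axes $R,R,h$, the last one along the shortest axis of $\mathcal J$. Let $\omega\in q^\perp$ be a unit vector orthogonal to $\nu$ and to the other two axes. Then $|\omega\cdot\delta|\le C\ell_3$ on $\M$, and $\M$ contains every $\delta\perp\omega$ with $|\delta|\le\ell$.

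A \emph{$k$-chord} for $(a,\zeta)$ is a chord with
\[
\delta\in k\M,\qquad|\delta|\le k\ell,\qquad s\ge-k\zeta .
\]
We only use $k\le7$. By Lemma~\ref{L:slope} and Proposition~\ref{P:level}, $\rho\to0$ and $W(x)^2/2\to r_*$ uniformly on $k$-chords as $\zeta\to0$.

Let $0\le k\le5$, $\delta_0\in k\M$ and $|\delta_0|\le k\ell$. Let $\|\cdot\|$ be the norm with unit ball $\E_R$. On chords with direction in $\delta_0+\E_R$, define
\begin{equation}\label{Psi}
\Phi(z)=\zeta\rho\big((k+4)\|\delta-\delta_0\|^2-k-1\big),\qquad\Psi=W(x)-W(y)-\Phi(z).
\end{equation}
By \eqref{up}, $\Psi\le(k+2)\zeta\rho$, and $\Psi\le-2\zeta\rho$ where $\|\delta-\delta_0\|=1$. Chords with $\Psi\ge0$ are $(k+1)$-chords, and those with $\Psi\ge-\zeta\rho$ are $(k+2)$-chords. A $k$-chord with direction $\delta_0$ has $\Psi\ge\zeta\rho$. Finally,
\begin{equation}\label{Phi}
|\nabla\Phi|\le C\sqrt\zeta,\qquad\nabla^2\Phi(v)\le C\zeta\|\Pi v\|^2/\rho\le C|v|^2/\rho .
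\end{equation}

\begin{lemma}\label{L:length}
(a) For small $\zeta$ there is a $2$-chord with $|\delta|\le h$ and $\rho\ge ch$. Moreover $h=\ell_3/2\le C\zeta^{1/3}$.

(b) For each $K\ge1$ there is $c_K>0$ such that the following holds for small $\zeta$. Let $h\le R\le\ell$, and let a $2$-chord have direction $\delta_0$ and length $\rho_0\le c_KR$. Suppose that all $4$-chords with direction in $\delta_0+\E_R$ have length at most $K\rho_0$. Then one of them has $\rho\ge\rho_0/10$ and $|\omega\cdot x|\ge c_Kh/\rho_0$.
\end{lemma}

\begin{proof}
We first derive the second assertion of (a) from the first. Use \eqref{Psi} with $k=2$, $R=h$ and $\delta_0$ the direction of the chord in (a). At a maximum of $\Psi$ we have $\rho\ge ch$. Lemma~\ref{L:two} with $v'=0$ gives $A\le(r_*+o(1)+C\zeta/h^3)I$. By \eqref{gap}, $h^3\le C\zeta$, and hence $h=\ell_3/2$.

The first assertion of (a) and assertion (b) follow from one computation, in which (b) uses (a). We argue by contradiction along a sequence with $\zeta\to0$.

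For (a), take $k=0$, $\delta_0=0$, $R=h$, $\xi_0=1$ and $\chi=1$. Assume that all $2$-chords with $|\delta|\le h$ have length at most $\rho_1=o(h)$.

For (b), take $k=2$ and $\rho_1=K\rho_0$. Let $\xi_0$ be the larger of $h/R$ and the supremum of $|\omega\cdot x|$ over the $4$-chords in question with $\rho\ge\rho_0/10$. Take $\chi(x)=2-(\omega\cdot x/\xi_0)^2$.

Put $T=\xi_0/h$. In both cases the failure of the assertion means that $\rho_1T\to0$. Also $\xi_0\ge\sqrt\zeta$, and
\begin{equation}\label{Pi}
\|\Pi v\|\le C\big(|v|/R+|\omega\cdot v|/h\big)\le CT\big(|v|+|\omega\cdot v|/\xi_0\big).
\end{equation}

Choose $m\asymp\zeta/\rho_1$ so that $m|z|^2\le\zeta\rho$ for $\rho\le2\rho_1$, and restrict attention to such chords. Where $\Psi+m|z|^2>0$, we then have $\rho\le\rho_1$ and $\|\delta-\delta_0\|<1$. In case (a), let $\kappa$ be the maximum of $\Psi+m|z|^2$. It is positive because $Z(a)\ne\emptyset$. In case (b), let $\kappa$ be the maximum of $(\Psi+m|z|^2)/\chi$ on the compact set $\{\Psi+m|z|^2\ge\zeta\rho_0/2\}$. On this set $\rho\ge\rho_0/10$ and $1\le\chi\le2$. The given chord shows that $\kappa>\zeta\rho_0/2$, so the maximum is interior.

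In both cases $W(x)-W(y)-F$ has the local maximum $0$, where
\[
F=\Phi(z)-m|z|^2+\kappa\chi(x),\qquad0<\kappa\le C\zeta\rho .
\]
By homogeneity of $\Phi$,
\[
\big(W(x)-x\cdot F_x\big)-\big(W(y)+y\cdot F_y\big)=m|z|^2+\kappa(\chi-x\cdot\nabla\chi)=O(\zeta\rho).
\]
By \eqref{Phi} and $|\nabla\chi|\le2/\sqrt\zeta$, we also have $|F_x|^2-|F_y|^2=O(\kappa)$. Thus $r-r'=O(\zeta\rho)$.

Put $\eta=c'\rho/T$, with $c'$ small depending on $K$. Then $\zeta\rho=o(\eta m)$ and $W(x)/W(y)=1+o(\eta)$. In Lemma~\ref{L:two}, take $v'=\sqrt{(1\pm\eta)W(y)/W(x)}\,v$. By \eqref{elem}, \eqref{Phi} and \eqref{Pi}, the contribution of $\Phi$ to $F''$ is at most
\[
Cc'^2\zeta\rho\big(|v|^2+(\omega\cdot v)^2/\xi_0^2\big).
\]
In case (a) this is $O(\zeta\rho)|v|^2$. In case (b) its second part is absorbed by $\kappa\nabla^2\chi$, since $\kappa\ge\zeta\rho/(2K)$. So \eqref{H1} holds.

Next take $v'=Ov+te$, with $O$ the reflection along $e$. Since $\|\Pi x\|\le CT$, \eqref{elem} gives
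\[
F''\le C\zeta\rho T^2(|v|^2+t^2)-\tfrac12mt^2,\qquad\text{where }\zeta\rho T^2=o(m).
\]
So \eqref{H2} holds with $cm$ in place of $m$. This contradicts Lemma~\ref{L:alg}.
\end{proof}

\begin{lemma}\label{L:chain}
Let $\zeta$ be small, $k\le5$ and $h\le R\le\ell$. Every $k$-chord with direction $\delta_0$ and length $\rho_0\ge\zeta^{3/4}$ belongs to a compact connected family of $(k+1)$-chords with directions in $\delta_0+\E_R$ and lengths at least $c\rho_0$. For every unit vector $p\in q^\perp$, the upper ends of this family satisfy
\begin{equation}\label{bal}
\min p\cdot x\le\tfrac12\max p\cdot x\qquad\text{whenever }\max p\cdot x\ge C\sqrt\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Take the component of $\{\Psi\ge\zeta\rho_0/10\}$ that contains the given chord. Suppose that $\xi_0/2\le p\cdot x\le\xi_0$ on it, where $\xi_0/\sqrt\zeta$ is large. Put $\chi=p\cdot x-\xi_0/4$, and let $\kappa$ be the maximum of $\Psi/\chi$ on the component. Then $\kappa\xi_0\ge\zeta\rho_0$. At a maximizer $\Psi\ge\zeta\rho_0/3$, so the maximizer is interior.

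Apply Lemma~\ref{L:two} with $F=\Phi+\kappa\chi$. Now $W(x)-x\cdot F_x=W(y)+y\cdot F_y-\kappa\xi_0/4$, so
\[
r'-r\ge c\kappa\xi_0-C\kappa\sqrt\zeta\ge c'\zeta^{7/4}.
\]
Testing with $\sqrt{W(x)}\,v$ and $\sqrt{W(y)}\,v$ and using \eqref{Phi}, we get $\hat A-\hat B\le C\zeta^2I$. Thus $A<B$, contradicting (P1).
\end{proof}

We call this family a \emph{chain} through the given chord. Taking for $p$ one of its upper ends, we see that the set of upper ends has diameter at least $1/2$. By passing to Hausdorff limits, we obtain closed neighborhoods $\D_\zeta$ of $\D$, decreasing to $\D$ as $\zeta\to0$, which contain the upper ends of all chains of height at most $\zeta$. By Lemma~\ref{L:null}, any $o(1)$-neighborhood of $\D_\zeta$ has measure $o(1)$.

\section{Proof of the moving spheres theorem}\label{S:pack}

Almost extremal chords whose directions are far apart cannot cross. We use this to attach nearly disjoint sets near $\D$ to different points of $E$. The convex function $G$ need not be strictly convex or satisfy any doubling condition, so we first select suitable points and heights.

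\subsection{Regular points and neighbors}

A \emph{section of height $t$} is a set $\{G-l\le t\}\cap\Omega$, where $l$ is affine and $l\le G$ on $\Omega$. We call $(a,\zeta)$ \emph{$(K,N)$-regular} if every section of height $K\zeta$ containing $a$ lies in $a+N\M(a,\zeta)$. The next lemma is a variant of the economic cap covering of \cite{ELR,BL}, with the bodies $\M$ in the role of Macbeath regions.

\begin{lemma}\label{L:cover}
For all $K,\eps>0$ there is $N$ such that, for each small $\zeta$, the pair $(a,\zeta)$ is $(K,N)$-regular for all $a\in E$ outside a set of measure $\eps|E|$.
\end{lemma}

\begin{proof}
Let $t=K\zeta$. It suffices to consider sections $S$ with $\min(G-l)=0$. Each has an ellipsoid $\mathcal J\subset S\subset3\mathcal J$, where dilations are about the center. Choose a maximal family $S_i$ for which the $\frac12\mathcal J_i$ are disjoint. For any $S$, the set $\frac12\mathcal J$ meets some $\frac12\mathcal J_i$. On $S$, the affine function $l-l_i+t$ is at least $G-l_i\ge0$. It is at most $2t$ at a point of $\frac12\mathcal J$, and hence at most $16t$ on $3\mathcal J$. So $S\subset S_i^*:=\{G-l_i\le16t\}\cap\Omega$. Also $\sum|S_i^*|\le16^3\sum|S_i|\le C$.

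From each $S_i^*$, discard the points outside its image under the dilation by $1-\theta$ about the center of its own John ellipsoid. The discarded points have total measure at most $C\theta$. If $a\in E\cap S_i^*$ is not discarded and $a'\in S_i^*$, then $a\pm\frac\theta6(a'-a)\in S_i^*$. Taking the second difference of $G$ gives $\gamma_a(\pm\frac\theta6(a'-a))\le32t$. Thus $a'-a\in N\M$, with $N$ depending on $K$ and $\theta$.
\end{proof}

\begin{lemma}\label{L:nb}
For each $C_1$ there is $K_*$ with the following property. Let $a,a'\in E$. Suppose that $a_1\in a+20\M(a,\zeta)$ and $b_1\ge l_a(a_1)-C_1\zeta$, and that $(a_1',b_1')$ is related in the same way to $a'$. Suppose that a convex combination $(\bar a,\bar b)$ of these two points, with both weights at least $1/C_1$, satisfies $\bar b\le G(\bar a)$. Then one section of height $K_*\zeta$ contains both $a+\M(a,\zeta)$ and $a'+\M(a',\zeta)$.
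\end{lemma}

\begin{proof}
Let $l$ support $G$ at $\bar a$. The hypotheses give $G-l\le C\zeta$ at $a_1$ and $a_1'$. On $a+100\M$, the affine function $l_a-l+\zeta$ is at least $G-l\ge0$. It is at most $C\zeta$ at $a_1$, and hence at most $C\zeta$ on $a+100\M$. The same holds for $a'$.
\end{proof}

The lemma is used twice below, with $C_1$ depending only on the fixed data. We fix the resulting $K_*$, and call $a,a'$ \emph{$\zeta$-neighbors} when the conclusion holds. If in addition $(a,\zeta)$ is $(K_*,N)$-regular, then
\begin{equation}\label{nb}
a'-a\in N\M(a,\zeta),\quad\M(a',\zeta)\subset N\M(a,\zeta),\quad\gamma_a(a'-a)\le CN\zeta .
\end{equation}
The last bound holds because $|l_a-l|\le C\zeta$ on $a+\M$.

Primes will mark objects that belong to $a'$. We have
\begin{equation}\label{nu}
\nu'=\nu+(a'-a)-\gamma_a(a'-a)e_4 .
\end{equation}
Put $\N_a(x,\rho)=\{\delta\in\M:|x\cdot\delta|\le\rho\}$. Its volume changes by a bounded factor if $\rho$ does so or if $x$ moves by $O(\rho)$. Suppose that \eqref{nb} holds, that $\rho\ge\zeta$, and that $x$ is within $O(\rho)$ of both $S_a$ and $S_{a'}$. Pairing \eqref{nu} with $q+x$ gives
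\begin{equation}\label{tilt}
a'-a\in CN\,\N_a(x,\rho).
\end{equation}

We shall count by means of Fubini's theorem. Suppose that sets $T_a$ are given for $a\in E'$, with positive weights $\mu_a(p)\ge|\{a'\in E':p\in T_{a'}\}|$ for $p\in T_a$. Then
\begin{equation}\label{count}
\int_{E'}\int_{T_a}\frac{dp}{\mu_a(p)}\,da\le\Big|\bigcup_{a\in E'}T_a\Big| .
\end{equation}
We choose auxiliary vectors such as $\omega$ to be Borel functions of their parameters. The sets used below are then analytic, and hence measurable.

\subsection{Short chords}

Let $K_0$ be large. Let $\Lambda(a,\zeta)$ be the supremum of the lengths of the $2$-chords with $|\delta|\le K_0\rho$. It is nondecreasing in $\zeta$, and $\Lambda\ge ch$ by Lemma~\ref{L:length}(a). Call $(a,\zeta)$ \emph{long} if it has a $5$-chord of length at least $\ell/K_0^2$.

\begin{proposition}\label{P:short}
There is $C_2$ with the following property. Let $N,K_2\ge1$ and $K_1\ge C_2N$, and let $K_0$ be large in terms of these. Let $E'$ be the set of $a\in E$ such that $(a,\zeta)$ is $(K_*,N)$-regular, is not long, and satisfies
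\begin{equation}\label{doub}
\Lambda(a,K_1\zeta)\le K_2\Lambda(a,\zeta).
\end{equation}
Then $|E'|\to0$ as $\zeta\to0$.
\end{proposition}

\begin{proof}
In Steps 1 and 2, the constants $C,c$ do not depend on $N$ or the $K_i$. Let $a\in E'$.

\step{1} We attach a patch to each $5$-chord with $|\omega\cdot x|\le\frac34$.

Such a chord has $\rho\le\ell/K_0^2$. Let $\bar x=(x+y)/2$, so that $\bar x\perp\nu+\delta$, and put
\[
\mathcal B=\SS^3\cap\{\bar x+t(\nu+\delta)+v:\ |t|\le\rho/4,\ v\in\rho\M\}.
\]
For $x'\in\mathcal B$, the chords $(x,x')$ and $(x',y)$ have directions in $9\M$. By \eqref{up},
\begin{equation}\label{osc}
\osc_{\mathcal B}W\le7\zeta\rho .
\end{equation}
Since $|\omega\cdot x|\le\frac34$ and $x\cdot\nu=o(1)$, the linear form $\delta'\mapsto\bar x\cdot\delta'$ has norm at least $c$ on $\RR^3\cap\omega^\perp$. So if $p\in\M$ maximizes $\bar x\cdot p$, then $\bar x\cdot p\ge c\ell\ge cK_0^2\rho$. For $|t|\le\rho/8$ and $v\in\frac\rho8(\M\cap\bar x^\perp)$, there is therefore a unique $\varsigma$ with $|\varsigma|\le\rho/8$ such that
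\[
x(t,v):=\bar x+t(\nu+\delta)+v+\varsigma p\in\SS^3,
\]
and $|\partial_t\varsigma|\le1$. These points form the \emph{patch}. The Jacobian of this parametrization is bounded above and below.

By \eqref{up}, $\partial_tW\le\zeta$. By \eqref{osc}, $\partial_tW\ge-60\zeta$ for at least half of the parameters. Call a point of the patch \emph{good} if $W$ is differentiable there and $|\partial_tW|\le60\zeta$. The central section of a symmetric convex body is the largest of its parallel sections. Hence the good points have measure at least
\begin{equation}\label{area}
c\rho^3|\M\cap\bar x^\perp|\ge c\rho^2|\N_a(x,\rho)| .
\end{equation}

We also need the following property.
\begin{enumerate}
\item[$(*)$] Let $x'$ lie in the patch, $N_1\ge1$, $\delta'\in N_1\M$ and $a+\delta'\in\Omega$. If $|x'\cdot(\nu+\delta')|\le c\rho/N_1$, then there is a chord with direction $\delta'$, length at least $c\rho/N_1$, and $|s|\le CN_1\zeta$.
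\end{enumerate}
To see this, put $t=\rho/(100N_1)$. There is $\varsigma=O(t^2/\ell)$ with $x'+t(\nu+\delta')+\varsigma p\in\SS^3$. For this $\varsigma$, the other root of the quadratic equation in $t$ is $-t-2(x'+\varsigma p)\cdot(\nu+\delta')/|\nu+\delta'|^2$, which lies in $[-2t,0]$. Both points belong to $\mathcal B$, and \eqref{osc} bounds the slope.

\step{2} We find many disjoint patches.

Put $\Lambda=\Lambda(a,\zeta)$ and $R=K_0\Lambda$, so that $h\le R\le\ell/K_0$. We claim that
\begin{equation}\label{len}
\rho\le CK_2\Lambda\quad\text{for all $5$-chords with $|\delta|\le3R$ and $|\omega\cdot x|\le\tfrac34$.}
\end{equation}
Indeed, $x'=x(0,0)$ satisfies $|x'\cdot\nu|\le C(R+\rho)$. So $x'\cdot(\nu+\delta')=0$ for some $\delta'\perp\omega$ with $|\delta'|\le C(R+\rho)\le\ell$. Apply $(*)$ with $N_1=1$. If $\rho\ge C\Lambda$ with $C$ large, then $|\delta'|$ is at most $K_0$ times the length of the resulting chord. That chord is thus admissible in the definition of $\Lambda(a,K_1\zeta)$, and \eqref{doub} gives \eqref{len}.

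Choose a $2$-chord with $\Lambda/2\le\rho_0\le\Lambda$ and $|\delta_0|\le R$. By \eqref{bal}, every chain has a member with $|\omega\cdot x|\le\frac34$. So Lemma~\ref{L:chain} and \eqref{len} show that all $4$-chords with direction in $\delta_0+\E_R$ have length at most $K\rho_0$, where $K=CK_2$. Take $K_0\ge1/c_K$. Lemma~\ref{L:length}(b) then gives such a $4$-chord with length at least $\Lambda/20$ and $|\omega\cdot x|\ge c_Kh/\Lambda$.

Consider a chain through it. After changing the sign of $\omega$, the number $\xi_0=\max\omega\cdot x$ is at least $c_Kh/\Lambda$, which is much larger than $\sqrt\zeta$. By \eqref{bal}, $\omega\cdot x$ takes all values in $[\xi_0/2,3\xi_0/4]$. The corresponding members have lengths between $c\Lambda$ and $CK_2\Lambda$. Their patches have width at most $CK_2\Lambda h$ in the direction $\omega$. So there are at least $c(K_2)\Lambda^{-2}$ disjoint patches among them.

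\step{3} We bound the overlap.

Constants may now depend on $N$ and the $K_i$, except in $O(N\zeta)$. Let $T_a\subset\RR^3$ be the set of good points of all chords as in \eqref{len} with length at least $c\Lambda$ and upper end in $\D_\zeta$. Suppose that $x\in T_a\cap T_{a'}$. By \eqref{conv}, the image of $dX(x)$ contains vectors $[a_1,b_1]$ and $[a_1',b_1']$ as in Lemma~\ref{L:nb}. It contains their mean as well. By (G4), $a$ and $a'$ are $\zeta$-neighbors.

We claim that $\Lambda'\le C\Lambda$. The point $x$ is within $C\Lambda$ of $S_a$. If $\Lambda'/\Lambda$ is large, then by \eqref{nb} and \eqref{nu} we can apply $(*)$ for $a'$, with $N_1=N$ and $\delta'=a-a'$. We obtain a chord of length at least $c\Lambda'$. By \eqref{conv} and \eqref{nb}, its secant is $(a,G(a))+O(N\zeta)$. As a chord for $a$, it therefore has $|\delta|+|s|=O(N\zeta)$. If $C_2$ is large, it is admissible for $\Lambda(a,K_1\zeta)$. The claim follows from \eqref{doub}.

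Thus $x$ is within $C\Lambda$ of both $S_a$ and $S_{a'}$. By \eqref{tilt}, we may take $\mu_a(x)=C|\N_a(x,\Lambda)|$ in \eqref{count}. By \eqref{area} and Step 2, $\int_{T_a}dx/\mu_a\ge c$. Hence $|E'|\le C|\bigcup T_a|=o(1)$.
\end{proof}

\subsection{Long chords}

In this subsection and the next, constants may depend on $K_0$, $N$ and $m$. If $(a,\zeta)$ is long, a \emph{long chain} is a chain, with $R=\ell$, through a $5$-chord of length at least $\ell/K_0^2$. Its members are $6$-chords of length at least $c_1\ell$, for a fixed $c_1>0$.

\begin{proposition}\label{P:long}
Fix $N\ge1$ and $m\ge0$. Consider a sequence of sets $E'\subset E$, numbers $\ell_0>0$, and measurable heights $\zeta(a)$, $a\in E'$, with $\bar\zeta:=\sup\zeta(a)\to0$. Suppose that each $(a,\zeta(a))$ is long, is $(2^mK_*,N)$-regular, and has $\ell\ge\ell_0$. Suppose also that $\zeta(a)\le2^m\zeta(a')$ whenever $a,a'\in E'$ are $\zeta(a)$-neighbors. Then, for $a\in E'$ outside a set of measure $o(1)$, every long chain satisfies
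\begin{equation}\label{thin}
\osc\,(p\cdot x)\le\frac{o(1)}{\ell_0}\max_{\delta\in\M}p\cdot\delta\qquad\text{for all }p\in q^\perp\cap\nu^\perp .
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho$ be a power of $2$. Consider the $6$-chords with upper end in $\D_{\bar\zeta}$ whose length is at least $c_1\ell$ and lies in $[\rho,2\rho)$. If there are any, then $\zeta\le C\rho^2$ and $\rho=o(1)$. Let $\pi:\RR^5\to\RR^4$ forget the last coordinate. The \emph{box} of such a chord consists of the points $\pi Y$, where
\[
Y=\frac{X(x)+X(y)}2+\frac{t(\nu+\delta)+v}{W(y)},\qquad|t|\le\rho/4,\quad v\in\rho\,\N_a(x,\rho).
\]
Its volume is at least $c\rho^4|\N_a(x,\rho)|$. Let $T_a$ be the union of these boxes, and let $n(a,\rho)$ be the largest number of disjoint ones.

The vector $(x+y)/2+t(\nu+\delta)+v$ has norm $1+O(\rho^2)$. Let $\tilde x\in\SS^3$ be its normalization. The chords $(x,\tilde x)$ and $(\tilde x,y)$ have directions in $10\M+O(\rho)$. By \eqref{up}, $W(\tilde x)=W(y)+O(\rho^3)$, and so $Y=X(\tilde x)+O(\rho^2)$. Since $X$ is locally Lipschitz and $\tilde x$ is within $o(1)$ of $\D$,
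\begin{equation}\label{shell}
\Big|\bigcup_{a\in E'}T_a\Big|=o(\rho^2),\quad\text{uniformly in }\rho .
\end{equation}

Suppose that a box of $a$ meets a box of $a'$. Then $Y-Y'=\tau e_4$ for corresponding points $Y,Y'$ and some $\tau\in\RR$, and
\begin{align*}
X(x)-X(y')&=(X(x)-Y)+(Y'-X(y'))+\tau e_4,\\
X(x')-X(y)&=(Y-X(y))+(X(x')-Y')-\tau e_4 .
\end{align*}
By \eqref{ident}, the first bracket in each line equals $\rho_1[a_1,b_1]$, with $\rho_1\asymp\rho$, $a_1\in a+11\M$ and $b_1=l_a(a_1)+O(\zeta(a))$. The second bracket has the same form for $a'$. Both left sides give secants. In one of the two lines, the term in $\tau$ does not decrease the coordinate $b$. So by Lemma~\ref{L:nb}, $a$ and $a'$ are neighbors at the larger of their two heights.

By hypothesis the two heights are within a factor $2^m$. Hence \eqref{nb} holds for $(a,\zeta(a))$, with a larger $N$. The point $(Y_1,Y_2,Y_3)/Y_0$ of $\RR^3$ depends only on $\pi Y$, and it is within $O(\rho)$ of both chords. It is thus within $O(\rho)$ of $S_a$ and $S_{a'}$. By \eqref{tilt}, we may take $\mu_a$ comparable to $|\N_a(x,\rho)|$ on each box. Now \eqref{count} and \eqref{shell} give $\int_{E'}n(a,\rho)\,da=o(\rho^{-2})$. Summing over $\rho\ge c\ell_0$, we get
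\begin{equation}\label{sum}
\int_{E'}\sum_\rho\rho\,n(a,\rho)\,da=o(1/\ell_0).
\end{equation}

Finally suppose that two boxes of the same $a$ meet. Both secants above satisfy $b\le G\le l_a+\zeta$, so $\tau=O(\zeta\rho)$. By \eqref{conv}, $(x,y')$ is a chord of length $O(\rho)$ with direction in $12\M$. Hence $|p\cdot(x-x')|\le C\rho\max_{\M}p\cdot\delta$ for $p\perp\nu$. In a long chain, choose for each $\rho$ a maximal family of disjoint boxes. Since the chain is connected, we obtain
\[
\osc\,(p\cdot x)\le C\max_{\M}p\cdot\delta\ \sum_\rho\rho\,n(a,\rho).
\]
Now \eqref{thin} follows from \eqref{sum} and Chebyshev's inequality.
\end{proof}

\subsection{The nearly flat case}

\begin{proposition}\label{P:flat}
Fix $N$. The set of $a\in E$ for which $(a,\zeta)$ is long, is $(K_*,N)$-regular and has $\ell_2\ge\zeta^\alpha$ has measure $o(1)$ as $\zeta\to0$.
\end{proposition}

\begin{proof}
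Suppose that the measure is at least $c$ along a sequence $\zeta\to0$. On this set $\ell=\zeta^\alpha/2$. Splitting $\delta$ into a part orthogonal to $\omega$ and a remainder, we get
\begin{equation}\label{leaf}
\gamma_a(\delta)\le\zeta+C(\omega\cdot\delta)^2\qquad\text{for }|\delta|\le50\ell .
\end{equation}

\step{1} We select two points $a$ and $a'$.

Apply Proposition~\ref{P:long} with $m=0$ and $p=\pm\omega$, and use \eqref{bal} and $\ell_3\le C\zeta^{1/3}$. For a set of $a$ of measure at least $c$, we obtain a long chain on which $|\omega\cdot x|\le\ell^{3000}$. Choose three members $(x_i,y_i)$ with $|x_i-x_j|\ge\frac14$ for $i\ne j$. Let $\bar\rho\ge c\ell$ be the largest of their lengths. The $x_i$ are within $o(1)$ of the circle $\SS^3\cap\{\nu,\omega\}^\perp$. Hence
\begin{equation}\label{basis}
q+x_1,\quad q+x_2,\quad q+x_3,\quad\nu,\quad\omega
\end{equation}
form a uniformly independent basis of $\RR^5$.

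Regard the $x_i$ as points of $\RR^3$. Then $(a,\omega,x_1,x_2,x_3)$ ranges over a bounded subset of $\RR^{17}$. On a set of $a$ of outer measure at least $c\ell^{170}$, these data agree to within $\ell^{10}$. This set is not contained in a slab of width $C\ell^{200}$. So it contains points $a,a'$ such that
\[
\beta:=\omega\cdot(a'-a)\quad\text{satisfies}\quad\ell^{200}\le|\beta|\le C\ell^{10}.
\]
Let $\theta\le\ell^{10}$ be the Euclidean norm of $\omega'-\omega$ in $\RR^5$. Put $d=\langle q',\omega\rangle$. Since $d=\langle q',\omega-\omega'\rangle$, we have $d=O(\theta)$. By \eqref{nu} and \eqref{leaf}, $\langle\omega-\omega',\nu'\rangle=(1+o(1))\beta$. Thus
\begin{equation}\label{beta}
|\beta|\le C\theta,\qquad\langle\omega'-\omega,\nu\rangle=O(|\beta|)+o(\theta).
\end{equation}

Let $\delta\perp\omega$ and $|\delta|\le\ell$, and put $g=(G-l_{a'})(a+\delta)=O(\ell^2)$. The vector $[a+\delta,l_{a'}(a+\delta)]$ equals $\nu+\delta+O(g+\zeta)$. So \eqref{leaf} for $a'$ gives $g\le\zeta+C(\theta+g+\zeta)^2$, whence $g\le C\theta^2$. It follows that $\langle q',\nu+\delta\rangle=q_0'(l_a-l_{a'})(a+\delta)=O(\theta^2)$ for all such $\delta$. Therefore
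\begin{equation}\label{qq}
q'=q+d\,\omega+O(\theta^2/\ell),\qquad\langle\omega'-\omega,q\rangle=-d+O(\theta^2/\ell).
\end{equation}

\step{2} We show that $W$ must grow quickly in the direction $\omega$.

Fix $i$, and write $W_i=W(x_i)$ and $\xi=\omega\cdot x$. Apply Lemma~\ref{L:slope}(b) and \eqref{leaf} to the chord $(x,y_i)$. This gives
\begin{equation}\label{upper}
W(x)\le W_i+\ell^{1000}+C\xi^2/\ell\qquad\text{for }|x-x_i|\le\ell^7 .
\end{equation}
Using \eqref{harnack}, with $l$ tangent to $(W_iP_q)^2/2$ at $x_i$, we deduce that
\begin{equation}\label{lower}
W(x)\ge W_i-Ct^2/\ell\qquad\text{for }|x-x_i|\le t,\quad\ell^{400}\le t\le\ell^8 .
\end{equation}
We claim the following.
\begin{enumerate}
\item[$(**)$] Let $\mathcal S$ be the intersection of $\SS^3\cap\{|x-x_i|\le\ell^8\}$ with an affine hyperplane whose normal is $\omega+o(1)$. Suppose that $\xi=(1+o(1))\bar\xi$ and $W\le W_i+\mu|\bar\xi|$ on $\mathcal S\neq\emptyset$, where $\mu>0$ and $\ell^{240}\le|\bar\xi|\le\ell^9$. Then $\bar\xi=o(\mu)$.
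\end{enumerate}
Otherwise we may assume that $\bar\xi>0$ and $\mu\le K\bar\xi$ for a fixed $K$. Consider the region between $\{\xi=0\}$ and $\mathcal S$ in which $|x-x_i|\le\bar\xi/\ell$. For a small fixed $\eps>0$, put
\[
\varphi=W_i+\ell^{1000}+\eps|x-x_i|^2-\bar\xi\xi+(4K+2)\xi^2 .
\]
By \eqref{upper} and the hypothesis, $W\le\varphi$ on the boundary of the region. At a positive interior maximum of $W-\varphi$, a function $\varphi+o(1)$ would touch $W$ from above. Its matrix $A$ would have $\lambda_2\le r_*+C\eps+o(1)$ and $\lambda_3\le C(K)$, contrary to \eqref{gap}. So $W\le\varphi$ in the region. At the point nearest to $x_i$ with $\xi=\ell^2\bar\xi$, this gives $W\le W_i-\frac12\ell^2\bar\xi^2$. But \eqref{lower} gives $W\ge W_i-C\ell^3\bar\xi^2$ there. This proves $(**)$.

\step{3} We show that $\theta\le C|\beta|$ and $|d|\le C\bar\rho|\beta|$.

Put $\xi_i=\langle\omega'-\omega,q+x_i\rangle$, and suppose that $|\xi_i|\ge\ell^2\theta$. Consider points within $C\ell^8$ of $x_i$. On the sphere $\{P_{\omega'}=0\}$ we have $\xi=-(1+o(1))\xi_i$. On $\{P_\omega=0\}$, the corresponding coordinate for $a'$ is $(1+o(1))\xi_i$.

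Let $\varphi=W_iP_q$ and $\varphi'=W_i'P_{q'}$. By \eqref{upper}, $w\le\varphi+C\ell^{1000}$ on $\{P_\omega=0\}$, and $w\le\varphi'+C\ell^{1000}$ on $\{P_{\omega'}=0\}$. The ratio $\varphi'/\varphi$ is $1+o(1)$ and is a constant multiple of $\langle q',q+x\rangle$. By \eqref{qq}, its oscillation on the union of the two spherical pieces is at most
\[
\eps_i:=C\big(|d\,\xi_i|+\theta^2\ell^7\big).
\]
So on this union either $\varphi'\le\varphi+C\eps_i$ or $\varphi\le\varphi'+C\eps_i$. Apply $(**)$ to $a$ in the first case, and to $a'$ in the second. We get $\xi_i^2=o(\eps_i)$, and hence $\xi_i=o(d)$. In all cases, then,
\[
|\xi_i|\le o(|d|)+\ell^2\theta .
\]

Now pair $\omega'-\omega$ with the basis \eqref{basis}. By \eqref{beta}, $d=O(\theta)$ and $\langle\omega'-\omega,\omega\rangle=O(\theta^2)$, we obtain $\theta\le C|\beta|$. Next expand $q$ in this basis. Since $|x_i\cdot\nu|\le C\bar\rho$, the coefficient of $\nu$ is $O(\bar\rho)$. So \eqref{qq} gives
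\[
|d|\le C\max_i|\xi_i|+C\bar\rho\,\theta+C\theta^2/\ell,
\]
and therefore $|d|\le C\bar\rho|\beta|$.

\step{4} We reach a contradiction.

We have $\langle q',\nu\rangle\ge0$ and $\langle q',\nu+(a'-a)\rangle=-q_0'\gamma_a(a'-a)$. By \eqref{qq} and Step 3,
\[
\gamma_a(a'-a)\le C|\langle q',a'-a\rangle|\le C|d\beta|+C\theta^2\ell^9\le C\bar\rho\beta^2 .
\]
Take $i$ so that $(x_i,y_i)$ has length $\bar\rho$. Let $\mathcal S$ consist of the points $x$ within $\ell^8$ of $x_i$ for which the direction $\delta$ of $(x,y_i)$ satisfies $\omega\cdot\delta=\beta/4$. This is a hyperplane section as in $(**)$, with $\bar\xi=\bar\rho\beta/4$. On it, $\delta=\frac14(a'-a)+\delta_1$ with $\delta_1\perp\omega$ and $|\delta_1|\le8\ell$. By convexity, $\gamma_a(2\delta)\le\gamma_a(a'-a)+\zeta$. Lemma~\ref{L:slope}(b) now gives
\[
W\le W_i+C\bar\rho^2\beta^2\le W_i+C\bar\xi^2\quad\text{on }\mathcal S,
\]
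which contradicts $(**)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{T:ms}]
We derive a contradiction from the standing assumption $G\not\equiv G_\infty$. We use the heights $\zeta=2^{-j}$ for $j_0\le j\le J$, with $j_0$ fixed and large and $J\to\infty$. Proportions refer to the normalized product measure on the pairs $(a,j)$ with $a\in E$.

Put $\eps=\alpha/100$, and choose the constants in the following order. Take $N$ from Lemma~\ref{L:cover} for $(K_*,\eps)$. Let $K_1\ge C_2N$ be a power of $2$, put $K_2=K_1^{1/\eps}$, and take $K_0$ from Proposition~\ref{P:short}. Choose an integer $m$ with $2^{m\alpha/4}>2N$. Finally take $N'$ from Lemma~\ref{L:cover} for $(2^mK_*,\eps)$.

\step{1} We find many pairs at which $\ell_2$ grows.

The function $\Lambda$ is monotone in $\zeta$, and $c\sqrt\zeta\le\Lambda\le C$. By telescoping, the average over $j$ of $\log(\Lambda(a,K_1\zeta)/\Lambda(a,\zeta))$ is at most $(\frac12+o(1))\log K_1$. So \eqref{doub} fails for a proportion at most $\eps$ of the pairs.

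Call $(a,j)$ \emph{typical} if $(a,2^{-j})$ is long, $(K_*,N)$-regular and $(2^mK_*,N')$-regular, and has $\ell_2<2^{-\alpha j}$. By Lemma~\ref{L:cover} and Propositions~\ref{P:short} and~\ref{P:flat}, the pairs that are not typical have proportion at most $3\eps+o(1)$.

In particular, for at least half of $E$ in measure there is a typical $j\ge J/2$, so that $\ell_2(a,2^{-J})\le2^{-\alpha J/2}$. For such $a$, the numbers $\log_2(\ell_2(a,2^{m-j})/\ell_2(a,2^{-j}))$ lie in $[0,m]$ and have average at least $m\alpha/2-o(1)$. Hence
\begin{equation}\label{grow}
\ell_2(a,2^m\zeta)>2N\ell_2(a,\zeta)
\end{equation}
for a proportion at least $\alpha/4-o(1)$ of the $j$. Thus, for large $J$, the typical pairs satisfying \eqref{grow} have proportion at least $\alpha/20$.

\step{2} We show that such pairs are rare.

Let $E_k$ be the set of $a$ for which some typical $(a,j)$, $j\ge j_0$, satisfies \eqref{grow} and $2^{-k}\le\ell_2<2^{1-k}$. Let $\zeta(a)$ be the largest corresponding height. Then $\zeta(a)\le C4^{-k}$ and $\ell\ge2^{-k-1}$. If $a,a'\in E_k$ are $\zeta(a)$-neighbors, then \eqref{nb} gives
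\[
\ell_2(a',\zeta(a))\le N\ell_2(a,\zeta(a))\le2N\ell_2(a',\zeta(a')).
\]
By \eqref{grow} for $a'$, we get $\zeta(a)\le2^m\zeta(a')$. So Proposition~\ref{P:long} applies to the sets $E_k$ as $k\to\infty$, with $N'$ in place of $N$ and $\ell_0=2^{-k-1}$.

Let $p$ be a unit vector orthogonal to $\nu$ and to the longest axis of the John ellipsoid of $\M$. Then $\max_\M p\cdot\delta\le C\ell_0$, so \eqref{thin} gives $\osc(p\cdot x)=o(1)$. Also $x\cdot\nu=o(1)$. The upper ends of the chain would thus form a connected subset of $\SS^3$ within $o(1)$ of a straight line. This is impossible, since their diameter is at least $1/2$. Hence $|E_k|\to0$.

By \eqref{grow}, at most $m$ values of $j$ correspond to a given $a$ and $k$. Since $\ell_2\ge c\sqrt\zeta$, only $k\le J$ occur when $J$ is large. The proportion considered in Step 1 is therefore at most $CmJ^{-1}\sum_{k\le J}|E_k|=o(1)$. This is a contradiction.

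We conclude that $G\equiv G_\infty$. By (G3) and continuity,
\begin{equation}\label{final}
w\le w^{a,b}\ \text{ outside }S(a,b)\qquad\text{whenever }0\le\lambda^2w_\infty\le w(a).
\end{equation}
Since $w=u^{-2}$, this is the assertion of the theorem.
\end{proof}

\section{Proof of the Liouville theorem}\label{S:liou}

The remaining argument uses only superharmonicity. It comes from \cite{LL05,Li07}; see also \cite{LN}.

\begin{proof}[Proof of Theorem \ref{T:main}]
\step{1} We show that $w_\infty>0$.

If $w_\infty=0$, then $G\equiv G_\infty\equiv-\infty$. There are then no secants, so $w$ is constant. This is impossible, since $0\notin\V^+$.

\step{2} We identify $w$.

Let $w$ be differentiable at $a$, and put $k(a)=\nabla w(a)-2w_\infty a$. Take $\lambda^2=w(a)/w_\infty$ in \eqref{final} and expand at infinity. This gives
\[
w(x)\le w_\infty|x|^2+k(a)\cdot x+o(|x|).
\]
The Kelvin transform $\tilde u(z)=|z|^{-1}u(z/|z|^2)$ is positive and superharmonic on $\RR^3\setminus\{0\}$. It therefore extends to a superharmonic function on $\RR^3$, with $\tilde u(0)=\liminf_{z\to0}\tilde u(z)=w_\infty^{-1/2}$. The last inequality reads
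\[
\tilde u(z)\ge\tilde u(0)-\tfrac12w_\infty^{-3/2}\,k(a)\cdot z+o(|z|).
\]
If $k$ took two different values, the mean of $\tilde u$ over $\partial B_t(0)$ would be at least $\tilde u(0)+ct$ for small $t$. This contradicts superharmonicity. So $k$ is constant.

By Theorem~\ref{T:reg}, $w$ is locally Lipschitz, and hence $w=w_\infty|x-x_0|^2+c_0$ for some $x_0$ and $c_0$. Positivity of $w$ gives $c_0>0$. Thus $u$ has the form \eqref{bubble}. For this function $A^u=2b^2a^{-2}I$, and the equation gives the stated condition on $a$ and $b$.
\end{proof}

\end{document}
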